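\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\oh}{{\mathbf 0}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\De}{{\mathcal D}_e}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cat}{{}^\frown}
\newcommand{\wit}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A strong Slaman triple]{On the existence of a strong Slaman triple
in the enumeration degrees}
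\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonzero enumeration degrees $\ba$, $\bb$ and $\bc$ such that
$\bc\le\bx\vee\by$ for all nonzero $\bx\le\ba$ and $\by\le\bb$. Thus cone
avoidance fails for pairs of enumeration degrees. More generally, we
determine for every $n$ the possible patterns of failure of cone avoidance
below $n$ given degrees. This decides an infinite family of
$\forall\exists$-sentences about the enumeration degrees.
\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\omega$ is enumeration reducible to a set $B$ if some
effective procedure turns every enumeration of $B$ into an enumeration
of~$A$. The resulting degrees form an upper semilattice~$\De$, whose least
element~$\oh$ consists of the computably enumerable (c.e.)\ sets. As a partial
order, $\De$ has a decidable existential theory, since every finite poset
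embeds into it. Lempp, Slaman and Soskova~\cite{LSS21} proved that its
$\exists\forall\exists$-theory is undecidable. Whether its
$\forall\exists$-theory is decidable is an open problem. A solution would tell
us when every copy of a given finite poset extends to a copy of one of
finitely many larger posets. The case of a single larger poset is decided
in~\cite{LSS21}.

The difficulty in going further lies near~$\oh$. Gutteridge~\cite{Gu71} showed
that there is no minimal enumeration degree, and Slaman and Sorbi~\cite{SS14}
showed that every countable poset embeds below every nonzero degree. So every
finite configuration has many new degrees underneath it, and we need to know
how freely their joins can be prescribed. Recall that nonzero degrees $\ba$
and~$\bb$ with meet~$\oh$ form a \emph{strong minimal pair} if
$\ba\le\bx\vee\bb$ for every nonzero $\bx\le\ba$.

\begin{qu}[Lempp, Slaman, Soskova~\cite{LSS21}]\label{qu:super}
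Is there a \emph{super minimal pair} in~$\De$, i.e., a pair that is a strong
minimal pair in both orders?
\end{qu}

The closest earlier work is the following.

\begin{thm}[Jacobsen-Grocott~\cite{JG24}]\label{th:JG}\leavevmode
\begin{enumerate}
\item There is a strong minimal pair in~$\De$.
\item There is no minimal pair $\ba,\bb$ in~$\De$ such that
$\ba\vee\bb\le\bx\vee\by$ for all nonzero $\bx\le\ba$ and $\by\le\bb$.
\end{enumerate}
\end{thm}

By part~(1), a cone may be unavoidable if only one of the two degrees is
allowed to shrink. By part~(2), the cone above $\ba\vee\bb$ can be avoided if
both may shrink. This leaves the other cones.

\begin{qu}[Cone avoidance for pairs]\label{qu:cone}
Given nonzero degrees $\ba$, $\bb$ and~$\bc$, must there be nonzero
$\bx\le\ba$ and $\by\le\bb$ with $\bc\nleq\bx\vee\by$?
\end{qu}

In the c.e.\ Turing degrees the answer is yes, by permitting and Sacks'
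preservation strategy. In~$\De$ the answer is yes if $\ba$ or~$\bb$ bounds a
nonzero $\Delta^0_2$ degree (see Section~\ref{se:history}). The analogue for
a single degree also holds:
\begin{equation}\label{eq:single}
\text{if $\ba,\bc>\oh$, then $\bc\nleq\bx$ for some nonzero $\bx\le\ba$.}
\end{equation}
Indeed, take $\bx=\ba$ if $\bc\nleq\ba$, and otherwise take $\oh<\bx<\bc$ by
Gutteridge's theorem.

We show that the answer to Question~\ref{qu:cone} is nevertheless negative.
In fact, \eqref{eq:single} is the only obstruction, for any number of degrees.
We identify $n$ with $\{0,\dots,n-1\}$ and let the empty join be~$\oh$.

\begin{main}
There is a \emph{strong Slaman triple} in~$\De$, i.e., there are nonzero
degrees $\ba$, $\bb$ and~$\bc$ such that $\bc\le\bx\vee\by$ for all nonzero
$\bx\le\ba$ and $\by\le\bb$.

More generally, for every $n\ge2$ there are nonzero degrees
$\ba_0,\dots,\ba_{n-1}$ with the following property. For every nonempty upward
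closed family~$\cU$ of subsets of~$n$, each of size at least two, there is a
nonzero degree~$\bc$ such that for all $T\subseteq n$:
\begin{enumerate}
\item if $T\in\cU$, then $\bc\le\bigvee_{i\in T}\bx_i$ for every choice of
nonzero degrees $\bx_i\le\ba_i$;
\item if $T\notin\cU$, then $\bc\nleq\bigvee_{i\in T}\ba_i$.
\end{enumerate}
Each~$\ba_i$ contains the left cut of a real, and all these degrees contain
sets Turing reducible to~$\emptyset''$.
\end{main}

For example, let $2\le k\le n$. We can arrange that nonzero degrees below any
$k$ of the~$\ba_i$, however small, join above~$\bc$, while no $k-1$ of
the~$\ba_i$ themselves do. The theorem also limits the independence available
near~$\oh$. By~\cite{SS14}, there are three independent degrees below any one
nonzero degree. But one cannot choose an independent triple with one member
below each degree of a strong Slaman triple.

Let $\cG$ and $\cH\neq\emptyset$ be families of subsets of~$n$, and let
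$\varphi(\cG,\cH)$ be the following sentence.
\begin{quote}
For all nonzero $\ba_0,\dots,\ba_{n-1},\bc$ such that
$\bc\nleq\bigvee_{i\in T}\ba_i$ for each $T\in\cG$, there are $T\in\cH$ and
nonzero $\bx_i\le\ba_i$ ($i\in T$) such that
$\bc\nleq\bigvee_{i\in T}\bx_i$.
\end{quote}
This is a $\forall\exists$-sentence in the language of partial orders, since
$\bc$ is not below a join exactly when it is not below some common upper
bound.

\begin{cor}\label{co:decide}
The sentence $\varphi(\cG,\cH)$ holds in~$\De$ if and only if some member
of~$\cH$ has at most one element or is contained in a member of~$\cG$.
\end{cor}

We should be clear about the scope of these results. We do not settle
Question~\ref{qu:super}. Question~\ref{qu:cone} is an instance of the open
$\forall\exists$-problem which we have not found posed separately in the
literature. Its negative answer does give the Slaman-triple weakening of a
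super minimal pair: a minimal pair in which every nonzero degree below either
half joins the other half above a fixed nonzero degree. (The degrees $\ba$
and~$\bb$ of a strong Slaman triple form a minimal pair by~\eqref{eq:single}.)
We leave open the following.

\begin{qu}\label{qu:open}
Is there a strong Slaman triple with $\ba\vee\bc=\bb\vee\bc$? Is there one in
the $\Sigma^0_2$ enumeration degrees?
\end{qu}

A triple of the first kind would yield a super minimal pair. For nonzero
$\bx\le\ba$ we would have $\bx\vee\bb\ge\bc\vee\bb\ge\ba$, and symmetrically
for nonzero $\by\le\bb$.

\section{Requirements and Priority Tree}

An \emph{enumeration operator} is a c.e.\ set $\Phi$ of axioms $(x,D)$, with
$D$ finite. We let $\Phi(A)=\{x:\exists D\subseteq A\ (x,D)\in\Phi\}$, and
$X\le_e A$ means that $X=\Phi(A)$ for some~$\Phi$. Operators are monotone,
and they map c.e.\ sets to c.e.\ sets, uniformly. We identify the rationals
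and other finite objects with their codes. For a real~$\alpha$, let
\[
L(\alpha)=\{q\in\mathbb Q:q<\alpha\}.
\]
An \emph{interval} is a nondegenerate closed interval with rational endpoints.
For intervals $I$ and~$J$, we write $I<J$ if $\max I<\min J$.

\subsection{List of requirements}\label{se:req}

Fix $n\ge2$. We build reals $\alpha_0,\dots,\alpha_{n-1}$ and a set $C_F$ for
each $F\subsetneq n$, and we put $A_i=L(\alpha_i)$.

Let $(i_e,\Phi_e)_{e\in\omega}$ be an effective list of all pairs consisting
of a coordinate $i<n$ and an enumeration operator. We call $e$ a
\emph{source} and write $X_e=\Phi_e(A_{i_e})$. For all $e$ and~$e'$ with
$i_e\ne i_{e'}$, and all $F\subsetneq n$ with
$\{i_e,i_{e'}\}\not\subseteq F$, we have the cupping requirement
\[
\cR_{e,e',F}:\quad X_e\text{ is c.e.}\ \vee\ X_{e'}\text{ is c.e.}\ \vee\
\exists\Gamma\,\bigl(C_F=\Gamma(X_e\oplus X_{e'})\bigr).
\]

Let $(F_\ell,\Psi_\ell)_{\ell\in\omega}$ be an effective list of all pairs
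consisting of a proper subset of~$n$ and an enumeration operator. For
each~$\ell$, we have the diagonalization requirement
\[
\cS_\ell:\quad C_{F_\ell}\ne
\Psi_\ell\Bigl(\bigoplus_{k\in F_\ell}A_k\Bigr).
\]
The empty join of sets is~$\emptyset$. No separate requirement will be needed
to keep $A_i$ from being c.e.

\subsection{The requirements in a historical context}\label{se:history}

A \emph{Slaman triple} consists of degrees $\ba>\oh$ and $\bc\nleq\bb$ such
that $\bc\le\bx\vee\bb$ for all nonzero $\bx\le\ba$. Such triples exist in the
c.e.\ Turing degrees~\cite{ShSl93}. They are built by the gap-cogap method,
which goes back to Lachlan~\cite{La75} and was used for Harrington's
plus-cupping theorem~\cite{FS81}.

Our starting point is the form of this method developed by Barmpalias, Cai,
Lempp and Slaman~\cite{BCLS} in their attempt to build a strong minimal pair
of c.e.\ Turing degrees. Their main theorem was later refuted by Cai, Liu,
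Liu, Peng and Yang~\cite{CLLPY}, and we do not use it. We do borrow three
features of their strategy.
\begin{itemize}
\item Before a witness is used, each opposing set is given an opportunity to
change. If it cannot change, then a gap outcome shows that it is trivial.
\item While one of our sets is free to move, the other is held in place.
\item A requirement is divided into infinitely many tests along the tree. It
is met either by the gap outcome of one test or by all the tests together.
\end{itemize}
Making an unwanted axiom harmless by enumerating a number outright is the
familiar device of dumping, as in~\cite{Gu71}. Halves of $\mathcal K$-pairs,
of which left cuts are the standard examples, already appear as the left
sides of strong minimal pairs in~\cite{JG24}.

The construction cannot produce $\Delta^0_2$ sets. By
Kalimullin~\cite{Ka03}, the degrees $\bx_0,\bx_1$ of a $\mathcal K$-pair
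satisfy $(\bx_0\vee\bz)\wedge(\bx_1\vee\bz)=\bz$ for all~$\bz$. By Ganchev and
Soskova~\cite{GS12}, every nonzero $\Delta^0_2$ degree bounds such a pair of
nonzero degrees. Suppose that $\ba$ bounds such a pair, and
use~\eqref{eq:single} to choose a nonzero $\by\le\bb$ with $\bc\nleq\by$. Then
$\bc\nleq\bx_0\vee\by$ or $\bc\nleq\bx_1\vee\by$. This remark is not used in
the proof.

\subsection{Priority tree}\label{se:tree}

A node is a finite sequence of outcomes. By recursion we assign to each
node~$\nu$
\begin{itemize}
\item a \emph{level} $\ell(\nu)$, meaning that $\nu$ works for
$\cS_{\ell(\nu)}$;
\item a finite set $O(\nu)$ of \emph{open} sources; and
\item an interval $I_k(\nu)$ for each $k<n$.
\end{itemize}
The root has level~$0$, no open sources, and all intervals equal to $[0,1]$.

Suppose that $O(\nu)=\{e_0<\dots<e_{m-1}\}$, where $m=0$ is allowed. Cut
$I_k(\nu)$ into $2m+9$ equal intervals, and keep every second one, starting
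with the second. Name the $m+4$ intervals so obtained
\begin{equation}\label{eq:order}
D_k<H_k<W_k<E_k<G_k^{m-1}<\dots<G_k^{1}<G_k^{0}.
\end{equation}
We write $H_k(\nu)$, and so on, when the node is not clear from the context.
The node~$\nu$ has three kinds of outcomes.

\begin{itemize}
\item \emph{Gap outcomes} $(g,\sigma)$, for $\sigma\in\omega^r$ with $r<m$.
The child $\nu\cat(g,\sigma)$ has level $\ell(\nu)$, and its set of open
sources is $O(\nu)\setminus\{e_r\}$. We say that this outcome
\emph{closes}~$e_r$.
\item \emph{Waiting outcomes} $(w,\sigma)$, for $\sigma\in\omega^m$.
\item \emph{Diagonalizing outcomes} $(d,\sigma)$, for $\sigma\in\omega^m$.
\end{itemize}
A child of either of the last two kinds has level $\ell(\nu)+1$, and its set
of open sources is $O(\nu)\cup\{\ell(\nu)\}$. Table~\ref{ta:boxes} gives the
intervals of the children. All these data are computable from the node.

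\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Outcome & Interval of the child in coordinate $k$\\
\midrule
$(g,\sigma)$ with $|\sigma|=r$ & $H_k$ if $k=i_{e_r}$, and $G_k^r$
 otherwise\\[2pt]
$(w,\sigma)$ & $W_k$\\[2pt]
$(d,\sigma)$ & $E_k$ if $k\in F_{\ell(\nu)}$, and $D_k$ otherwise\\
\bottomrule
\end{tabular}
\medskip
\caption{The outcomes of a node $\nu$.}\label{ta:boxes}
\end{table}

For $\sigma\in\omega^m$, the code $\wit\nu\sigma$ of the pair $(\nu,\sigma)$
is a \emph{witness} at~$\nu$. Its \emph{type} is $F_{\ell(\nu)}$, and its
\emph{entry} for the source~$e_s$ is $\sigma(s)$. The set $C_F$ will contain
only witnesses of type~$F$.

\section{Overview of the Strategies and Their Conflicts}\label{se:overview}

This section is informal, and the proof does not depend on it. Let $n=2$, and
consider sets $X=\Phi(A_0)$ and $Y=\Phi'(A_1)$ and a single set~$C$.

\subsection{One $\cS$ below one $\cR$}

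The $\cS$-strategy needs a witness~$z$ that it is free to leave in~$C$ or to
keep out of~$C$. The reduction $\Gamma(X\oplus Y)$ has to follow this choice.
So we look for a number~$x$ that belongs to~$X$ if $\alpha_0$ is to the right
of~$H_0$, but not if $\alpha_0$ is to the left of~$H_0$. We call $x$ a
\emph{key}. We look for a key~$y$ for~$Y$ in the same way, and we let $\Gamma$
enumerate~$z$ when $x\in X$ and $y\in Y$. We can now keep $z$ out of~$C$ by
moving either real to the left, while the other real moves to the right to
preserve a computation.

Being a key is not a c.e.\ property, so we have to work with candidates. A
candidate may turn out to be in~$X$ on both sides of~$H_0$. In that case we
give up~$z$, put it into~$C$ for good, and try again with a new candidate and
a new witness. The interval~$H_0$ stays the same. If the search never
succeeds, then $\Phi(L(\alpha))$ is the same c.e.\ set for all
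$\alpha\in H_0$. We then meet $\cR$ by putting $\alpha_0$ into~$H_0$. This is
the gap outcome.

\subsection{The conflict with the gap outcome}

The construction has to continue below the gap outcome, and the strategies
there appoint witnesses of their own. These witnesses have no keys for~$X$,
since $X$ is believed to be c.e. Now suppose that a key for~$X$ does exist, so
that the gap outcome is false. Then $\Gamma$ must still be correct on these
witnesses.

We cannot put them into~$C$ whenever a candidate appears. Candidates may
appear infinitely often when the gap outcome is true, and then no witness
below it would survive. We cannot simply leave them out of~$C$ either. They
are tied to keys for other requirements, and those keys may become true when
$\alpha_0$ is placed to the right of~$H_0$.

\subsection{Holding the other real}

The solution is to use the second coordinate. Below the gap outcome, only
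$\alpha_0$ is confined to the test interval. The real $\alpha_1$ is held in
the interval $G^0_1$, to the right of every position that it has below a
later outcome. If the gap outcome is false, then the true $\alpha_1$ lies to
the left of $G^0_1$. So every genuine key in coordinate~$1$ that was found
below the gap outcome is false. Each reduction reads keys in both coordinates,
so none of them enumerates a surviving witness from below the gap outcome, and
we may leave all these witnesses out of~$C$.

This is the step that needs two coordinates, as some step must in view
of~\eqref{eq:single}. For general~$n$, we hold all reals except the one being
tested.

\subsection{Many requirements}

Each node tests its finitely many open sources one after the other. The
intervals $G^r_k$ decrease with~$r$, so each gap outcome is protected from all
later outcomes in the way just described. A gap outcome closes one source and
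does not injure any other. A source that is never closed supplies a key for
almost every witness used along the true path.

It matters that abandoned witnesses go into a separate set, which has no
influence on $X$ or~$Y$. For a super minimal pair they would have to go into
$A_0$ or~$A_1$. This is why the argument does not answer
Question~\ref{qu:super}.

\section{Construction}\label{se:construction}

In this section, $\nu$ is a node with $O(\nu)=\{e_0<\dots<e_{m-1}\}$.

\subsection{The search for keys}

Let $e\in O(\nu)$ and $H_{i_e}(\nu)=[u,v]$. A \emph{key} for $e$ at~$\nu$ is
an element of
\[
\Phi_e(L(v))\setminus\Phi_e(L(u)).
\]
Uniformly in $\nu$ and~$e$, fix an effective enumeration $x_0,x_1,\dots$ of
$\Phi_e(L(v))$ without repetitions. It may be finite or empty. If there is a
key, then the \emph{first key} is the one that comes first in this
enumeration.

We say that $x_t$ is \emph{proposed} for $e$ at~$\nu$ if
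$x_0,\dots,x_{t-1}\in\Phi_e(L(u))$. A number is \emph{refuted} for $e$
at~$\nu$ if it belongs to $\Phi_e(L(u))$. A sequence $\sigma$ of length at
most~$m$ is \emph{proposed} at~$\nu$ if every $\sigma(s)$ is proposed
for~$e_s$. It is \emph{refuted} at~$\nu$ if some $\sigma(s)$ is refuted
for~$e_s$.

A witness $z$ at~$\nu$ is \emph{realized} if
\[
z\in\Psi_{\ell(\nu)}\Bigl(\bigoplus_{k\in F_{\ell(\nu)}}
L\bigl(\max W_k(\nu)\bigr)\Bigr).
\]
Being proposed, being refuted and being realized are c.e.\ relations.

\subsection{Starting and cancelling}

The root is \emph{started} and is not \emph{cancelled}. A child
$\nu\cat(o,\sigma)$ is started if all of the following hold:
\begin{itemize}
\item $\nu$ is started;
\item $\sigma$ is proposed at~$\nu$;
\item if $o=d$, then $\wit\nu\sigma$ is realized.
\end{itemize}
A started child $\nu\cat(o,\sigma)$ is cancelled if at least one of the
following holds:
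\begin{itemize}
\item $\nu$ is cancelled;
\item $\sigma$ is refuted at~$\nu$;
\item $o=w$ and $\wit\nu\sigma$ is realized.
\end{itemize}

A witness $\wit\nu\sigma$ is started if $\nu$ is started and $\sigma$ is
proposed at~$\nu$. A started witness is cancelled if $\nu$ is cancelled or
$\sigma$ is refuted at~$\nu$. Note that being realized does not cancel a
witness.

The sets of started and of cancelled nodes and witnesses are c.e. A node or
witness is \emph{live} if it is started and not cancelled. Every initial
segment of a live node is live, and so is the node of a live witness.

\subsection{True outcomes}

Let $r(\nu)$ be the least $r<m$ such that $e_r$ has no key at~$\nu$, and let
$r(\nu)=m$ if there is no such~$r$. Let $\sigma_\nu$ be the sequence of length
$r(\nu)$ whose $s$-th term is the first key for $e_s$ at~$\nu$. The \emph{true
outcome} of~$\nu$ is
\[
\begin{cases}
(g,\sigma_\nu)&\text{if }r(\nu)<m,\\
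(w,\sigma_\nu)&\text{if }r(\nu)=m\text{ and $\wit\nu{\sigma_\nu}$ is not
realized},\\
(d,\sigma_\nu)&\text{if }r(\nu)=m\text{ and $\wit\nu{\sigma_\nu}$ is
realized}.
\end{cases}
\]
The corresponding child is the \emph{true child}. The \emph{true path} starts
at the root and always passes to the true child. Its nodes are the \emph{true
nodes}.

\subsection{The sets}

Along the true path, the intervals $I_k(\nu)$ are nested and their lengths
tend to~$0$. Let $\alpha_k$ be their common point, and let $A_k=L(\alpha_k)$.

For $F\subsetneq n$, let $C_F$ consist of
\begin{enumerate}
\item[(C1)] all cancelled witnesses of type~$F$, and
\item[(C2)] all witnesses $\wit\nu\sigma$ of type~$F$ such that
$\nu\cat(w,\sigma)$ is a true node.
\end{enumerate}

\section{Verification}

We first record how keys behave and describe the live part of the tree. We
then show that live witnesses off the true path are harmless, and finally we
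check the requirements.

\subsection{Technical lemmas}

\begin{lem}[Keys]\label{le:keys}
Let $e\in O(\nu)$, and let $k=i_e$.
\begin{enumerate}
\item A number is proposed and not refuted for $e$ at~$\nu$ if and only if it
is the first key for $e$ at~$\nu$.
\item Let $x$ be a key for $e$ at~$\nu$. If $\alpha_k\ge\max H_k(\nu)$, then
$x\in X_e$. If $\alpha_k\le\min H_k(\nu)$, then $x\notin X_e$.
\item If $e$ has no key at~$\nu$ and $\alpha_k\in H_k(\nu)$, then $X_e$ is
c.e.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_k(\nu)=[u,v]$. The number $x_t$ is proposed exactly when none of
$x_0,\dots,x_{t-1}$ is a key, and it is not refuted exactly when it is a key.
This gives~(1).

Part~(2) follows from the monotonicity of~$\Phi_e$. In the first case
$L(v)\subseteq A_k$, and in the second case $A_k\subseteq L(u)$.

For~(3), we have
$\Phi_e(L(u))\subseteq X_e\subseteq\Phi_e(L(v))=\Phi_e(L(u))$. The set $L(u)$
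is computable, so $X_e$ is c.e.
\end{proof}

\begin{lem}[Live children]\label{le:children}
Let $\nu$ be live, and let $m=|O(\nu)|$.
\begin{enumerate}
\item The true child of~$\nu$ is live. Every other live child has the form
$\nu\cat(g,\sigma)$ with $|\sigma|<r(\nu)$.
\item There is a live witness at~$\nu$ if and only if $r(\nu)=m$. In that case
$\wit\nu{\sigma_\nu}$ is the only one.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{le:keys}(1), a sequence is proposed and not refuted at~$\nu$
exactly when it is an initial segment of~$\sigma_\nu$. This proves~(2).

It also shows that the live gap children are the nodes $\nu\cat(g,\sigma)$
with $\sigma\subseteq\sigma_\nu$ and $|\sigma|<m$. If $r(\nu)<m$, there are no
other live children, and the one with $\sigma=\sigma_\nu$ is the true child.
If $r(\nu)=m$, there is exactly one other live child. It is
$\nu\cat(d,\sigma_\nu)$ if $\wit\nu{\sigma_\nu}$ is realized, and
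$\nu\cat(w,\sigma_\nu)$ otherwise. In both cases it is the true child.
\end{proof}

\subsection{True path lemmas}

Call a source \emph{permanent} if it is not closed by the true outcome of any
true node.

\begin{lem}[True path]\label{le:path}\leavevmode
\begin{enumerate}
\item Every true node is live.
\item For each $\ell$, there is exactly one true node~$\nu_\ell$ of
level~$\ell$ whose true outcome is not a gap outcome. The witness
$z_\ell=\wit{\nu_\ell}{\sigma_{\nu_\ell}}$ is live, and the $z_\ell$ are the
only live witnesses at true nodes.
\item A permanent source $e$ is open at $\nu_\ell$ for all $\ell>e$.
\item If $e$ is not permanent, then $X_e$ is c.e.
\item If $\Phi_e$ is the identity operator, then $e$ is permanent.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(1) follows by induction from Lemma~\ref{le:children}(1).

A gap outcome keeps the level and decreases the number of open sources. Every
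other outcome increases the level by one. So the true path spends finitely
many steps at each level and leaves it exactly once. Together with
Lemma~\ref{le:children}(2), this gives~(2).

The source $e$ becomes open when the true path passes from level~$e$ to level
$e+1$, and it stays open until it is closed. This gives~(3).

Suppose that the true outcome of a true node~$\nu$ closes~$e$. Then $e$ has no
key at~$\nu$, and $\alpha_{i_e}\in H_{i_e}(\nu)$ by Table~\ref{ta:boxes}. So
(4) follows from Lemma~\ref{le:keys}(3).

Finally, if $\Phi_e$ is the identity operator and $H_{i_e}(\nu)=[u,v]$, then
the rational~$u$ is a key. This gives~(5).
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}[Live nodes off the true path]\label{le:off}
Let $\nu$ be a live node that is not true. Then there is at most one $k<n$
such that $\alpha_k\ge\min I_k(\nu)$.
\end{lem}

\begin{proof}
Let $\mu$ be the longest true initial segment of~$\nu$, and let $\mu'$ be the
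child of~$\mu$ along~$\nu$. Both are live, and $\mu'$ is not the true child
of~$\mu$. By Lemma~\ref{le:children}(1), we have $\mu'=\mu\cat(g,\sigma)$ with
$s=|\sigma|<r(\mu)$. Let $e$ be the source that this outcome closes, and fix
$k\ne i_e$. Then
\[
I_k(\nu)\subseteq I_k(\mu')=G^s_k(\mu).
\]

The real $\alpha_k$ lies in the $k$-th interval of the true child of~$\mu$. By
Table~\ref{ta:boxes}, this interval is one of $D_k(\mu)$, $H_k(\mu)$,
$W_k(\mu)$ and $E_k(\mu)$, or else it is $G^r_k(\mu)$ with $r=r(\mu)>s$.
By~\eqref{eq:order}, each of these lies to the left of $G^s_k(\mu)$. Hence
$\alpha_k<\min I_k(\nu)$.
\end{proof}

\subsection{Witnesses and operators}

\begin{lem}[Reading a witness]\label{le:read}
Let $z$ be a live witness of type~$F$ at a node~$\nu$. Let $e,e'\in O(\nu)$
satisfy $i_e\ne i_{e'}$ and $\{i_e,i_{e'}\}\not\subseteq F$, and let $x$
and~$x'$ be the entries of~$z$ for $e$ and~$e'$. Then
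\[
z\in C_F\iff x\in X_e\ \text{ and }\ x'\in X_{e'}.
\]
\end{lem}

\begin{proof}
Since $z$ is live, $x$ and~$x'$ are keys at~$\nu$ by Lemma~\ref{le:keys}(1).
Also, $z$ does not enter $C_F$ by~(C1). There are three cases.

\emph{Case 1: $\nu$ is not true.} Then (C2) does not apply, so $z\notin C_F$.
The node $\nu$ is live and $i_e\ne i_{e'}$. So by Lemma~\ref{le:off}, for at
least one $k\in\{i_e,i_{e'}\}$ we have
\[
\alpha_k<\min I_k(\nu)\le\min H_k(\nu).
\]
By Lemma~\ref{le:keys}(2), $x\notin X_e$ or $x'\notin X_{e'}$.

If $\nu$ is true, then $\nu=\nu_\ell$ and $z=z_\ell$ for some~$\ell$, by
Lemma~\ref{le:path}(2). This leaves two cases.

\emph{Case 2: $\nu$ is true and its true outcome is $(w,\sigma_\nu)$.} Then
$z\in C_F$ by~(C2). For every~$k$, we have $\alpha_k\in W_k(\nu)$, and
$H_k(\nu)<W_k(\nu)$. By Lemma~\ref{le:keys}(2), $x\in X_e$ and $x'\in X_{e'}$.

\emph{Case 3: $\nu$ is true and its true outcome is $(d,\sigma_\nu)$.} Then
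$z\notin C_F$. Choose $k\in\{i_e,i_{e'}\}\setminus F$. We have
$\alpha_k\in D_k(\nu)$, and $D_k(\nu)<H_k(\nu)$. By Lemma~\ref{le:keys}(2),
$x\notin X_e$ or $x'\notin X_{e'}$.
\end{proof}

\begin{lem}[$\Gamma$-operators]\label{le:gamma}
Let $e$ and~$e'$ be permanent sources with $i_e\ne i_{e'}$, and let
$F\subsetneq n$ satisfy $\{i_e,i_{e'}\}\not\subseteq F$. Then
$C_F\le_e X_e\oplus X_{e'}$.
\end{lem}

\begin{proof}
Let $\Gamma$ consist of the following axioms.
\begin{enumerate}
\item[(a)] $(z,\emptyset)$, for each cancelled witness $z$ of type~$F$.
\item[(b)] $(z,\{x\}\oplus\{x'\})$, for each started witness $z$ of type~$F$
at a node where both $e$ and~$e'$ are open. Here $x$ and~$x'$ are the entries
of~$z$ for $e$ and~$e'$.
\item[(c)] $(z_\ell,\emptyset)$, for each $\ell\le\max\{e,e'\}$ such that
$z_\ell\in C_F$.
\end{enumerate}
The axioms in (a) and~(b) form a c.e.\ set, and there are finitely many axioms
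in~(c). So $\Gamma$ is an enumeration operator.

Suppose that $z\in\Gamma(X_e\oplus X_{e'})$. If this is due to (a) or~(c),
then $z\in C_F$. If it is due to~(b), then $z$ is cancelled or live. In the
first case $z\in C_F$ by~(C1), and in the second case $z\in C_F$ by
Lemma~\ref{le:read}.

Conversely, suppose that $z\in C_F$. If $z$ is cancelled, then (a) applies.
Otherwise $z$ entered by~(C2), so $z=z_\ell$ for some~$\ell$, and $z$ is live.
If $\ell\le\max\{e,e'\}$, then (c) applies. If $\ell>\max\{e,e'\}$, then $e$
and~$e'$ are open at~$\nu_\ell$ by Lemma~\ref{le:path}(3). So $z$ has an axiom
in~(b), and this axiom applies to $X_e\oplus X_{e'}$ by Lemma~\ref{le:read}.
\end{proof}

\subsection{Final verification}

\begin{lem}[$\cS$-requirements]\label{le:S}
Every requirement $\cS_\ell$ is met.
\end{lem}

\begin{proof}
Let $\nu=\nu_\ell$ and $F=F_\ell$, and put
\[
Z=\bigoplus_{k\in F}A_k,\qquad
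Z^*=\bigoplus_{k\in F}L\bigl(\max W_k(\nu)\bigr).
\]

Suppose that the true outcome of~$\nu$ is a waiting outcome. Then
$z_\ell\in C_F$ and $z_\ell\notin\Psi_\ell(Z^*)$. Since $\alpha_k\in W_k(\nu)$
for all~$k$, we have $Z\subseteq Z^*$. Hence $z_\ell\notin\Psi_\ell(Z)$.

Suppose instead that it is a diagonalizing outcome. Then
$z_\ell\in\Psi_\ell(Z^*)$. For $k\in F$ we have $\alpha_k\in E_k(\nu)$ and
$W_k(\nu)<E_k(\nu)$, so $Z^*\subseteq Z$. Hence $z_\ell\in\Psi_\ell(Z)$. But
$z_\ell$ is live and its waiting child is not true, so $z_\ell\notin C_F$.
\end{proof}

\begin{lem}[$\cR$-requirements]\label{le:R}
Every requirement $\cR_{e,e',F}$ is met.
\end{lem}

\begin{proof}
If neither $X_e$ nor~$X_{e'}$ is c.e., then both sources are permanent by
Lemma~\ref{le:path}(4). Now apply Lemma~\ref{le:gamma}.
\end{proof}

\begin{lem}[Nontriviality and complexity]\label{le:nonzero}
No $A_i$ is c.e. All the sets $A_i$ and~$C_F$ are Turing reducible
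to~$\emptyset''$.
\end{lem}

\begin{proof}
Fix $i<n$, let $F=n\setminus\{i\}$, and choose $j\in F$. The sources given by
the identity operator in coordinates $i$ and~$j$ are permanent by
Lemma~\ref{le:path}(5). So $C_F\le_e A_i\oplus A_j$ by Lemma~\ref{le:gamma}.
If $A_i$ were c.e., then we would have
$C_F\le_e A_j\le_e\bigoplus_{k\in F}A_k$, contrary to Lemma~\ref{le:S}.

The existence of a key is a $\Sigma^0_2$ question, and the first key can be
found from~$\emptyset'$ when it exists. Being realized is $\Sigma^0_1$. So
$\emptyset''$ computes the true path, and hence each~$C_F$. Each $\alpha_i$ is
irrational, because $A_i$ is not c.e. Therefore the true path also
computes~$A_i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\ba_i$ be the degree of~$A_i$, and let $\bc_F$ be the degree of~$C_F$.
The $\ba_i$ are nonzero by Lemma~\ref{le:nonzero}, which also gives the bound
on complexity.

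Let $\cU$ be as in the theorem. Then $n\in\cU$ and $\emptyset\notin\cU$. So
every $F\notin\cU$ is a proper subset of~$n$, and we may put
\[
\bc=\bigvee_{F\notin\cU}\bc_F.
\]
If $T\notin\cU$, then $\bc_T\le\bc$, and $\bc_T\nleq\bigvee_{i\in T}\ba_i$ by
Lemma~\ref{le:S}. This proves~(2). The case $T=\emptyset$ shows that $\bc$ is
nonzero.

For~(1), let $T\in\cU$, and let $\oh<\bx_i\le\ba_i$ for $i\in T$. Fix
$F\notin\cU$. Since $\cU$ is upward closed, there is some
$i\in T\setminus F$. Since $|T|\ge2$, there is some $j\in T\setminus\{i\}$.
Choose sources $e$ and~$e'$ with $i_e=i$, $i_{e'}=j$, $X_e\in\bx_i$ and
$X_{e'}\in\bx_j$. Neither $X_e$ nor~$X_{e'}$ is c.e., so
$\bc_F\le\bx_i\vee\bx_j$ by Lemma~\ref{le:R}. As $F\notin\cU$ was arbitrary,
$\bc\le\bigvee_{i\in T}\bx_i$.

Taking $n=2$ and $\cU=\{\{0,1\}\}$ gives a strong Slaman triple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:decide}]
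If $\emptyset\in\cH$, then the sentence holds because $\bc$ is nonzero. If
$\cH$ contains a singleton, then it holds by~\eqref{eq:single}. If some
$T\in\cH$ is contained in a member of~$\cG$, then it holds with $\bx_i=\ba_i$.

Otherwise, let $\cU$ be the upward closure of~$\cH$. It is nonempty, its
members have size at least two, and it is disjoint from~$\cG$. The degrees
which the Main Theorem provides for~$\cU$ are a counterexample to
$\varphi(\cG,\cH)$.
\end{proof}

\end{document}
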